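\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\{0,1\}}
\newcommand{\ii}{\mathrm{i}}

\title{A Short Proof of the Quadratic Equivalence of Quantum and Classical Communication for Permutation-Invariant Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan, Huang, Yao and Ye determined the quantum communication complexity of every permutation-invariant Boolean function up to a polylogarithmic factor, and showed that the randomized complexity is at most its square, up to such a factor. We give a short and elementary proof of their theorem. The lower bound uses no pattern matrices, no harmonic analysis on slices and no theorem on approximate degree. It compares two estimates for one finite difference of the expected output of a protocol. The first comes from the eigenvalues of a $3\times3$ matrix and the maximum modulus principle, and the second from counting sign changes. Both upper bounds come from a single protocol that estimates a fixed list of probabilities.
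\end{abstract}

\section{Introduction}

Large quantum speedups appear to require structure, and symmetry tends to destroy that structure. In the query model, this principle was made precise by Aaronson and Ambainis \cite{AA14}, by Chailloux \cite{Cha19}, and by Ben-David et al.\ \cite{BCG20}. Guan, Huang, Yao and Ye \cite{GHYY} established it in two-party communication for the following class.

\begin{definition}[Permutation-invariant functions \cite{GKS16}]
A function $f:\B^n\times\B^n\to\{-1,1,*\}$, where $*$ means undefined, is \emph{permutation-invariant} if $f(x,y)$ does not change when the same permutation is applied to the coordinates of $x$ and of $y$.
\end{definition}

The class contains Set-Disjointness, so the lower bound of \cite{GHYY} includes Razborov's $\Omega(\sqrt n)$ bound for that problem \cite{Raz03}. Both proofs of it that we know \cite{GHYY,HY26} rest on two substantial outside theorems: one to pass from protocols to polynomials, and one to bound the degree of those polynomials. This paper shows that neither is needed.

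\subsection{Our Contribution}

Write $R(f)$ for the public-coin randomized communication complexity of $f$, and $Q(f)$ for its quantum communication complexity with prior entanglement. The combinatorial measure $m(f)$ is recalled in Definition~\ref{def:m}. We give a new proof of the main theorem of \cite{GHYY}.

\begin{theorem}\label{th:main}
Every total or partial permutation-invariant $f:\B^n\times\B^n\to\{-1,1,*\}$ satisfies
\[
\begin{aligned}
\Omega(m(f))&\le R(f)\le O\bigl(m(f)^2\log^2 n\log\log n+\log n\bigr),\\
\Omega(m(f))&\le Q(f)\le O\bigl(m(f)\log^2 n\log\log n+\log n\bigr).
\end{aligned}
\]
Consequently, $R(f)=O\bigl(Q(f)^2\log^2 n\log\log n+\log n\bigr)$.
\end{theorem}

As in \cite{GHYY}, the lower bound allows unlimited entanglement and the quantum protocol uses none. For the lower bound we quote only the maximum modulus principle, Cauchy's estimate and Euler's product for the sine. For the upper bounds we quote only Hoeffding's inequality and quantum amplitude estimation \cite{BHMT02}.

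\subsection{Related Work}

Razborov \cite{Raz03} proved quantum lower bounds for predicates of $|x\land y|$. He averaged a protocol over the inputs of each intersection size, as we do, and analyzed the averages with Hahn polynomials. Sherstov \cite{She11} reproved these bounds by the pattern matrix method, and Shi and Zhu \cite{SZ09} developed a related method for block-composed functions. These arguments all reduce the problem to approximate degree. For symmetric functions, the necessary degree bounds are due to Paturi \cite{Pat92} and to Nayak and Wu \cite{NW99}.

Ghazi, Kamath and Sudan \cite{GKS16} introduced permutation-invariant functions and studied their randomized complexity. After \cite{GHYY}, Huang and Ye \cite{HY26} extended Theorem~\ref{th:main} to every fixed alphabet and reduced the overhead to one logarithm. In the query model, Ambainis, Kokainis and Vihrovs \cite{AKV26} recently obtained elementary lower bounds from higher-order differences of quantum states, which they track query by query.

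\subsection{Proof Techniques}

Once $|x|$ and $|y|$ are fixed, $f$ depends only on $t=|x\land y|$.

\begin{enumerate}
\item \textbf{Lower bound.} Let $p(t)$ be the expected output of a symmetrized $q$-qubit protocol. Up to binomial factors, the finite differences of $p$ are the coefficients of a polynomial $F(z)$, the expected output when each of many blocks contains an intersection with probability $z$. Then $|F|\le1$ on $[0,1]$, and a norm computation gives $|F|\le4^q$ on a complex disc. Together these bounds force the differences to be small (Lemma~\ref{le:small}). On the other hand, a bounded sequence that rises quickly has a large difference of high order (Lemma~\ref{le:large}).

The tools are classical. We start from the usual factorization of protocols \cite{Yao93,Kre95,Raz03,LS09} and take a tensor power of a small gadget, as in \cite{She11,SZ09}. The way we combine the two bounds on $F$ is an instance of the two-constants theorem of complex analysis. Lemma~\ref{le:large} adapts Kolmogorov's comparison argument for derivatives \cite{Kol39}.

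\item \textbf{Upper bounds.} The values of $(x_i,y_i)$ divide the coordinates into four cells. The players estimate the probability that a random set meets one cell exactly once and misses another. They do so for all pairs of cells and all dyadic sampling rates, and Bob answers according to any $t$ that fits the estimates.

Sketching at dyadic rates is standard \cite{FM85,KOR00}. The idea of applying amplitude estimation to this singleton event, with a fixed table of random seeds, appears in the quantum protocol of Huang and Ye \cite{HY26}. Our protocol is a pared-down form of theirs that serves both models.
\end{enumerate}

\subsection{Comparison with Previous Work}

Table~\ref{tab:comparison} lists the ingredients of the three proofs. The main saving is in the lower bound, where two short lemmas replace both the imported theorems and the reductions needed to apply them. Our protocol needs no binary search, no choice among sampling procedures and no estimate of the right scale. We stress that \cite{HY26} proves more than Theorem~\ref{th:main}, and part of its machinery serves that purpose. Remark~\ref{re:onelog} recovers its $O(\log n)$ overhead for binary inputs with one additional step.

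\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Ingredients of the proofs of Theorem~\ref{th:main}}
\label{tab:comparison}
\begin{tabular}{lp{6.1cm}p{6.1cm}}
\toprule
& Lower bound & Upper bounds\\
\midrule
\cite{GHYY} & Reductions to a special instance, in three cases; pattern matrix theorem \cite{She11}; Paturi's theorem \cite{Pat92} & Sampling procedures chosen by cases; binary search over the jumps\\
\cite{HY26} & Reduction to adjacent points of an interval; multislice contraction theorem \cite{BKLM21}; Nayak--Wu theorem \cite{NW99} & Scale estimation; batch recovery (classical); a ratio of two probabilities (quantum)\\
This paper & A $3\times3$ matrix; maximum modulus principle; counting sign changes & One fixed list of estimates\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:pre} sets up the notation. Section~\ref{sec:main} proves Theorem~\ref{th:main}, and Section~\ref{sec:con} concludes. Appendix~\ref{app} supplies the proofs of two standard facts.

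\section{Preliminaries}\label{sec:pre}

Logarithms are to base two, $n\ge4$, and $[n]=\{1,\dots,n\}$. The Hamming weight of $x$ is $|x|$. For a function $h$ on consecutive integers, $\Delta h(t)\coloneqq h(t+1)-h(t)$.

\subsection{Communication Complexity Model}

Alice holds $x$ and Bob holds $y$. Bob outputs $\pm1$, and must output $f(x,y)$ with probability at least $2/3$ whenever $f(x,y)\ne*$. The cost of a protocol is the worst-case number of bits or qubits sent. In a quantum protocol the order of the speakers is fixed in advance. A classical protocol can be put in this form by doubling its cost, and entanglement supplies public coins, so $Q(f)\le2R(f)$.

\begin{fact}[Factorization \cite{Yao93,Kre95,Raz03,LS09}]\label{fa:factor}
For every $q$-qubit protocol with prior entanglement, there are vectors $\xi_x,\eta_y$ of norm at most $2^q$ such that the expected output on $(x,y)$ is $\langle\xi_x,\eta_y\rangle$.
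\end{fact}

\begin{fact}[Sampling and amplitude estimation \cite{BHMT02}]\label{fa:estimate}
Let $\chi:[W]\to\B$ have mean $\theta$, and let $0<\epsilon<1$. With probability at least $3/4$, one can estimate $\sqrt\theta$ to within $\epsilon$ using $O(\epsilon^{-2})$ classical queries to $\chi$, or using $O(\epsilon^{-1})$ quantum queries.
\end{fact}

\subsection{Permutation-Invariant Functions}

For $\alpha\in\B^2$, the \emph{cell} $C_\alpha$ of an input $(x,y)$ is $\{i:(x_i,y_i)=\alpha\}$. If $|x|=a$, $|y|=b$ and $|x\land y|=t$, the cells have sizes
\[
N_{11}(t)=t,\qquad N_{10}(t)=a-t,\qquad N_{01}(t)=b-t,\qquad N_{00}(t)=n-a-b+t.
\]
Given $a$ and $b$, an integer $t$ is \emph{feasible} if these four numbers are nonnegative. Two inputs with the same $a,b,t$ differ by a permutation. Hence a permutation-invariant $f$ has the form $f(x,y)=f_{a,b}(t)$.

\begin{definition}[Jumps and the measure $m(f)$ \cite{GKS16,GHYY}]\label{def:m}
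A pair $(c,g)$ with $g>0$ is a \emph{crossing} of $f_{a,b}$ if $c-g$ and $c+g$ are feasible integers and $\{f_{a,b}(c-g),f_{a,b}(c+g)\}=\{-1,1\}$. It is a \emph{jump} if, in addition, $f_{a,b}$ is undefined strictly between these two points. For a crossing, let $n_1\le n_2$ be the two smallest of the four numbers $N_\alpha(c)$, counted with multiplicity. Then $m(f)$ is the maximum of $\sqrt{n_1n_2}/g$ over all $a,b$ and all jumps of $f_{a,b}$. If there are no jumps, $m(f)=0$.
\end{definition}

Since $c\pm g$ are feasible, every crossing has $1/2\le g\le n_1\le n_2\le n$. In particular, $1\le m(f)\le2n$ unless $m(f)=0$.

\section{Quadratic Equivalence for Permutation-Invariant Functions}\label{sec:main}

Throughout this section, $f$ is permutation-invariant and $m\coloneqq m(f)$. As $Q(f)\le2R(f)$, Theorem~\ref{th:main} follows from the next two theorems.

\begin{theorem}[Lower Bound]\label{th:low}
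$Q(f)\ge m/2000$.
\end{theorem}

\begin{theorem}[Upper Bound]\label{th:up}
$R(f)=O(m^2\log^2n\log\log n+\log n)$ and $Q(f)=O(m\log^2n\log\log n+\log n)$. The quantum protocol uses no prior entanglement.
\end{theorem}

\subsection{Quantum Communication Complexity Lower Bound}

At no cost, the players can begin any protocol for $f$ by applying a shared uniformly random permutation to their inputs. For fixed weights $a,b$, the expected output is then a function $p(t)\in[-1,1]$ of $t=|x\land y|$. We call $p$ the \emph{profile} of the protocol. It is defined at every feasible $t$, whether or not $f_{a,b}(t)$ is.

The first lemma says that a cheap protocol has small differences. The second says that a jump forces a large one.

\begin{lemma}\label{le:small}
Let $p$ be the profile of a $q$-qubit protocol, let $t$ be feasible, and put $k\coloneqq\min\{N_{10}(t),N_{01}(t),N_{00}(t)\}$. For every integer $1\le j\le k$ and every $0<\rho\le1$,
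\[
|\Delta^jp(t)|\le2^{6q\rho}\left(\frac{3j}{k\rho^2}\right)^{j}.
\]
\end{lemma}

\begin{lemma}\label{le:large}
Let $c-g<c+g$ be integers and let $j\ge1$ be odd. Suppose that $p$ maps the integers of $[c-7jg,\,c+7jg]$ to $[-1,1]$, with $p(c-g)\le-1/3$ and $p(c+g)\ge1/3$. Then
\[
|\Delta^jp(t)|\ge(14g)^{-j}
\]
for some integer $t$ such that $t$ and $t+j$ lie in this interval. For $j=1$, the interval may be replaced by $[c-g,c+g]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Assume $m>0$, and fix $a,b$ and a jump $(c,g)$ with $m=\sqrt{n_1n_2}/g$. Complementing $x$, $y$ or both can move any cell to the position $11$, and preserves $Q(f),g,n_1,n_2$. So we may assume $c=n_1$, and then the other three numbers $N_\alpha(c)$ are at least $n_2$. Negating $f$ if necessary, we may also assume $f_{a,b}(c+g)=1$. The profile of a protocol of cost $q=Q(f)$ then has $p(c-g)\le-1/3$ and $p(c+g)\ge1/3$.

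The two sides of the jump can be realized with the same $y$, so $q\ge1$. We may therefore assume $m\ge200$, which gives $g\le n_2/200$. Let $j$ be the largest odd integer not exceeding $\max\{1,n_1/(200g)\}$. Then
\[
\frac{n_1}{600}\le jg\le\frac{n_2}{200}.
\]
If $j>1$, then $7jg\le n_1$, so all integers within $7jg$ of $c$ are feasible. If $j=1$, all integers in $[c-g,c+g]$ are feasible. Thus Lemma~\ref{le:large} gives a feasible $t$ with $|\Delta^jp(t)|\ge(14g)^{-j}$ and $|t-c|\le7jg\le n_2/2$.

At this $t$ we have $k\ge n_2/2\ge100jg\ge j$. Apply Lemma~\ref{le:small} with $\rho^2=84jg/k\le1$ to get
\[
(14g)^{-j}\le|\Delta^jp(t)|\le2^{6q\rho}\,(28g)^{-j}.
\]
Hence $6q\rho\ge j$, and
\[
q^2\ge\frac{j^2}{36\rho^2}=\frac{jk}{3024\,g}\ge\frac{n_1n_2}{3024\cdot1200\,g^2}\ge\left(\frac{m}{2000}\right)^2.\qedhere
\]
\end{proof}

We turn to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{le:small}]
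Consider the polynomial
\begin{equation}\label{eq:F}
F(z)\coloneqq\sum_{s=0}^k\binom ks z^s(1-z)^{k-s}\,p(t+s)=\sum_{i=0}^k\binom ki\Delta^ip(t)\,z^i.
\end{equation}
Both sums equal $\bigl((1+z\Delta)^kp\bigr)(t)$, because $1+z\Delta=(1-z)+zE$, where $E$ is the shift by one. The first sum shows that $|F|\le1$ on $[0,1]$.

\emph{Step 1: $|F(z)|\le4^q$ for complex $|z|\le1/3$.}
Set aside $k$ blocks of three coordinates. On the other $n-3k$ coordinates, fix the inputs so that the cells $11,10,01,00$ have sizes $t$, $N_{10}(t)-k$, $N_{01}(t)-k$, $N_{00}(t)-k$. Given $u,v\in[3]^k$, Alice puts a single $1$ in block $i$, at position $u_i$, and Bob puts a single $1$ at position $v_i$. The resulting strings have weights $a$ and $b$. Their intersection has size $t+s$, where $s=|\{i:u_i=v_i\}|$. By Fact~\ref{fa:factor}, $p(t+s)=\langle\xi_u,\eta_v\rangle$ for vectors of norm at most $2^q$.

Let $K$ be the $3\times3$ matrix with $z$ on the diagonal and $(1-z)/2$ elsewhere. For each $u$, exactly $\binom ks2^{k-s}$ strings $v$ agree with $u$ in $s$ places. Therefore
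\[
F(z)=3^{-k}\sum_{u,v}(K^{\otimes k})_{u,v}\,\langle\xi_u,\eta_v\rangle=3^{-k}\bigl\langle\xi,(K^{\otimes k}\otimes I)\eta\bigr\rangle,
\]
where $\xi=\bigoplus_u\xi_u$ and $\eta=\bigoplus_v\eta_v$ have norm at most $3^{k/2}2^q$. The matrix $K$ fixes the all-ones vector and multiplies its orthogonal complement by $(3z-1)/2$. So $\|K\|\le1$ for $|z|\le1/3$, and $|F(z)|\le4^q$.

\emph{Step 2: $|F(w^2/3)|\le2^{6q|w|}$ for complex $|w|\le1$.}
By the symmetry $w\mapsto-w$, it suffices to treat the upper half of the unit disc. Put
\[
G(w)\coloneqq F(w^2/3)\cdot4^{-q(w^2-2\ii w)}.
\]
On the diameter $[-1,1]$, both factors have modulus at most $1$. On the arc $w=e^{\ii\phi}$, $0\le\phi\le\pi$,
\[
\operatorname{Re}(w^2-2\ii w)=\cos2\phi+2\sin\phi=1+2\sin\phi\,(1-\sin\phi)\ge1,
\]
so Step 1 gives $|G|\le1$ there too. By the maximum modulus principle, $|G|\le1$ on the half-disc. The claim follows because $|w^2-2\ii w|\le3|w|$.

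\emph{Step 3: extracting a coefficient.}
By \eqref{eq:F}, the coefficient of $w^{2j}$ in $F(w^2/3)$ is $3^{-j}\binom kj\Delta^jp(t)$. Cauchy's estimate on the circle $|w|=\rho$ bounds its modulus by $2^{6q\rho}\rho^{-2j}$. Since $\binom kj\ge(k/j)^j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:large}]
For $j=1$, one of the $2g$ steps from $c-g$ to $c+g$ raises $p$ by at least $1/(3g)$. In general, write $j=2r+1$ and compare $p$ with the degree-$j$ polynomial
\[
T(t)\coloneqq4u\prod_{i=1}^r\left(1-\frac{u^2}{i^2}\right),\qquad u=\frac{t-c}{14g}.
\]
This is a truncation of Euler's product for $\frac4\pi\sin\pi u$. For $|u|<r+1$, the omitted factors lie in $(0,1]$. So at $u=\pm\frac12,\pm\frac32,\dots,\pm\frac j2$, the polynomial $T$ has the sign of $\sin\pi u$, and $|T|\ge4/\pi>1$. The corresponding points $t=c\pm7g,c\pm21g,\dots,c\pm7jg$ are integers, since they differ from $c+g$ by multiples of $2g$. Thus $T-p$ alternates in sign along these $j+1$ integers.

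The jump adds two more points. Indeed, $|T(c\pm g)|\le4/14<1/3$, so the signs of $T-p$ at
\[
c-7g,\qquad c-g,\qquad c+g,\qquad c+7g
\]
are $-,+,-,+$. Hence $T-p$ alternates in sign along $j+3$ integers.

If a sequence $h$ alternates in sign along $t_0<\dots<t_s$, then each interval $[t_{i-1},t_i)$ contains an integer at which $\Delta h$ has the sign of $h(t_i)$. So taking a difference loses at most one point of alternation, and $\Delta^j(T-p)$ takes both signs. But $\Delta^jT$ is a constant. Consequently, at some $t$,
\[
|\Delta^jp(t)|>|\Delta^jT|=\frac{4\,j!}{(r!)^2(14g)^j}\ge(14g)^{-j}.\qedhere
\]
\end{proof}

\begin{remark}
For Set-Disjointness, Lemma~\ref{le:small} alone suffices. Take $n=3k$, $a=b=k$, $t=0$, $j=1$ and $\rho=1/q$. Then $2/3\le|p(1)-p(0)|\le192q^2/k$, which is Razborov's bound $q=\Omega(\sqrt n)$.
\end{remark}

\subsection{Randomized and Quantum Communication Complexity Upper Bound}

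Fix the weights $a,b$. A \emph{sample at rate} $\lambda\in(0,1)$ is a set $S\subseteq[n]$ that contains each coordinate independently with probability $\lambda$. For distinct $\alpha,\beta\in\B^2$, the probability that $S$ has exactly one element of $C_\alpha$ and none of $C_\beta$ is
\[
\mu_{\alpha,\beta,\lambda}(t)\coloneqq\lambda N_\alpha(t)\,(1-\lambda)^{N_\alpha(t)+N_\beta(t)-1}.
\]
The next two lemmas show that these probabilities separate inputs with opposite values, and that they are cheap to estimate.

\begin{lemma}[Separation]\label{le:sep}
Suppose $\{f_{a,b}(t),f_{a,b}(t')\}=\{-1,1\}$. There are distinct $\alpha,\beta$ such that $d\coloneqq\max\{N_\alpha(t)+N_\beta(t),\,N_\alpha(t')+N_\beta(t')\}$ is at least $1$ and, for all $0<\lambda\le1/(4d)$,
\[
\Bigl|\sqrt{\mu_{\alpha,\beta,\lambda}(t)}-\sqrt{\mu_{\alpha,\beta,\lambda}(t')}\Bigr|\ge\frac{\sqrt{\lambda d}}{8m}.
\]
\end{lemma}

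\begin{lemma}[Estimation]\label{le:est}
Given $\alpha,\beta,\lambda$ and $0<\epsilon<1$, Bob can estimate $\sqrt{\mu_{\alpha,\beta,\lambda}(|x\land y|)}$ to within $\epsilon$ with probability at least $3/4$. The cost is $O(\epsilon^{-2}\log(n/\epsilon))$ bits, or $O(\epsilon^{-1}\log(n/\epsilon))$ qubits without prior entanglement.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:up}]
The protocol is the same in both models.
\begin{enumerate}
\item The players exchange $a=|x|$ and $b=|y|$. If $m=0$, these determine the answer. Otherwise let $\epsilon=1/(50m)$.
\item For all distinct $\alpha,\beta$ and all $\lambda=2^{-i}$ with integer $2\le i\le\log(8n)$, they run Lemma~\ref{le:est} $O(\log\log n)$ times, and Bob keeps the median.
\item Bob picks any feasible $t'$ with $f_{a,b}(t')\ne*$ such that every $\sqrt{\mu_{\alpha,\beta,\lambda}(t')}$ is within $\epsilon$ of the corresponding median. He outputs $f_{a,b}(t')$, or $1$ if there is no such $t'$.
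\end{enumerate}
There are $O(\log n)$ medians, so by Hoeffding's inequality all of them are accurate to within $\epsilon$ with probability at least $2/3$. In that event, $t=|x\land y|$ qualifies in Step 3. Suppose that a $t'$ with the opposite value also qualified. In Lemma~\ref{le:sep}, take the rate $\lambda=2^{-i}$ with $4d\le2^i<8d$, which is on the list. We would get $2\epsilon\ge1/(8\sqrt8\,m)>1/(25m)$, a contradiction. So the output is correct.

Step 1 costs $O(\log n)$. Since $m\le2n$, each of the $O(\log n\log\log n)$ runs in Step 2 costs $O(m^2\log n)$ bits or $O(m\log n)$ qubits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:sep}]
Write $\{t,t'\}=\{c-g,c+g\}$, and let $n_1,n_2$ belong to the crossing $(c,g)$. There is a jump $(c',g')$ with $[c'-g',c'+g']\subseteq[c-g,c+g]$. For each cell $\gamma$ we have $N_\gamma(c')\ge g'$, and so
\[
N_\gamma(c)\le N_\gamma(c')+g-g'\le\frac g{g'}\,N_\gamma(c').
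\]
It follows that $\sqrt{n_1n_2}/g\le m$.

Choose distinct $\alpha,\beta$ with $N_\alpha(c)=n_1$ and $N_\beta(c)=n_2$. Label the points $t,t'$ by $+$ and $-$ so that $N_\alpha$ takes the values $s_\pm=n_1\pm g$. Let $d_\pm$ and $\mu_\pm$ be the corresponding values of $N_\alpha+N_\beta$ and $\mu_{\alpha,\beta,\lambda}$. Then $d_+-d_-\in\{0,4g\}$ and $1\le s_+\le d_+=d\le4n_2$. By Bernoulli's inequality and $\lambda d\le1/4$,
\[
\mu_+-\mu_-=\lambda(1-\lambda)^{d_--1}\bigl(s_+(1-\lambda)^{d_+-d_-}-s_-\bigr)\ge\tfrac34\lambda\,(2g-4g\lambda s_+)\ge\tfrac34\lambda g.
\]
Also $\mu_-\le\mu_+\le\lambda s_+\le2\lambda n_1$. Therefore
\[
\sqrt{\mu_+}-\sqrt{\mu_-}\ge\frac{3\lambda g/4}{2\sqrt{2\lambda n_1}}\ge\frac g4\sqrt{\frac{\lambda}{n_1}}\ge\frac{g\sqrt{\lambda d}}{8\sqrt{n_1n_2}}\ge\frac{\sqrt{\lambda d}}{8m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:est}]
Put $D=C_\alpha\cup C_\beta$, $\mu=\mu_{\alpha,\beta,\lambda}(|x\land y|)$ and $\delta=\epsilon^2/8$. We first build a test that accepts with probability close to $\mu$. Assume $\alpha_2\ne\beta_2$; otherwise the players exchange roles in the test, and Alice reports the result. Bob sets $z_i=1-\alpha_1$ where $y_i=\alpha_2$, and $z_i=1-\beta_1$ where $y_i=\beta_2$. Then $D=\{i:x_i\ne z_i\}$.

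A \emph{seed} consists of a sample $S$ at rate $\lambda$ and independent uniform labels $h_1,\dots,h_n\in\mathbb F_2^L$, where $L=\lceil\log(n/\delta)\rceil$. Given a seed, Alice sends $\sum_{i\in S}x_ih_i$. Bob adds $\sum_{i\in S}z_ih_i$ and obtains $H=\sum_{i\in S\cap D}h_i$. He accepts if $H=h_i$ for some $i$ with $y_i=\alpha_2$. If $S\cap D$ is a single element of $C_\alpha$, he always accepts. For any other $S$, each of these equations holds with probability $2^{-L}$. So the acceptance probability is within $\delta$ of $\mu$.

Following Newman \cite{New91}, draw $W=\lceil2n/\delta^2\rceil$ independent seeds. Since $4^n\cdot2e^{-2W\delta^2}<1$, Hoeffding's inequality and a union bound give a list of seeds such that, on every input, the fraction $\theta$ of accepting seeds is within $2\delta$ of $\mu$. Fix this list in advance. Then $|\sqrt\theta-\sqrt\mu|\le\sqrt{2\delta}=\epsilon/2$.

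Let $\chi(r)$ be the result of the test on the $r$th seed. Bob applies Fact~\ref{fa:estimate} to $\chi$ with accuracy $\epsilon/2$. For a classical query, he sends $r$ and the players run the test. For a quantum query, they do the same reversibly and in superposition, Bob uses the result, and they undo the computation, as in \cite{BCW98}. In both cases a query costs $O(\log W+L)=O(\log(n/\epsilon))$.
\end{proof}

The proof of Theorem~\ref{th:main} is complete. The following refinement is not needed for it.

\begin{remark}[One logarithm]\label{re:onelog}
Finding the rate first, as in \cite{HY26}, lowers the costs to $O(m^2\log n)$ bits and $O(m\log n)$ qubits when $m>0$. For each of the six sets $D=C_\alpha\cup C_\beta$ and each $1\le i\le\log(4n)$, the players draw $40$ public samples $S$ at rate $2^{-i}$. They learn each parity $|S\cap D|\bmod2$ with two bits, using the string $z$ above. Let $i^*$ be the largest $i$ giving an odd parity, or $0$ if there is none, and put $\lambda=2^{-i^*-1}$.

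Suppose $D\ne\emptyset$. At the level with $2|D|\le2^i<4|D|$, a sample meets $D$ exactly once with probability at least $1/8$. The probability that any sample at a level with $2^i>16000|D|$ meets $D$ is at most $1/200$. So, with probability at least $0.99$,
\[
\lambda|D|\le1/4\qquad\text{and}\qquad\lambda\max\{1,|D|\}\ge1/32000.
\]
These inequalities also hold when $D=\emptyset$. Now use only this rate for the pair $\alpha,\beta$, and let Bob consider only those $t'$ with $\lambda(N_\alpha(t')+N_\beta(t'))\le1/4$ for every pair. Lemma~\ref{le:sep} applies with $\lambda d\ge1/32000$. Hence twelve estimates suffice, each with accuracy $1/(3000m)$ and failure probability $0.01$.
\end{remark}

\section{Conclusion}\label{sec:con}

We have reproved the theorem of Guan, Huang, Yao and Ye from two estimates on finite differences and one sampling test. Two questions about the method remain.
\begin{itemize}
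\item \emph{Larger alphabets.} Can other gadgets in place of the $3\times3$ matrix give an equally short proof of the lower bound of \cite{HY26} for every fixed alphabet?
\item \emph{Less symmetry.} Steps 1 and 2 in the proof of Lemma~\ref{le:small} apply to the expected output of any protocol under a product distribution on the blocks. For which functions without permutation invariance do they give tight bounds?
\end{itemize}

\appendix
\section{Extended Preliminaries}\label{app}

\begin{proof}[Proof of Fact~\ref{fa:factor}]
Purify the protocol, so that it starts from a unit vector $\psi$, the players apply local isometries, and Bob finally measures an observable $Z$ with eigenvalues $\pm1$. Sending a qubit is the map $\sum_{e\in\B}\langle e|\otimes|e\rangle$, where the first factor removes the qubit from the sender and the second gives it to the receiver. Expanding all $q$ transmissions writes the final state as $\sum_{\tau\in\B^q}(A_\tau\otimes B_\tau)\psi$. Here $A_\tau$ depends only on $x$, $B_\tau$ depends only on $y$, and both have norm at most $1$. The expected output is
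\[
\sum_{\sigma,\tau\in\B^q}\bigl\langle(A_\tau^*A_\sigma\otimes I)\psi,\ (I\otimes B_\sigma^*ZB_\tau)\psi\bigr\rangle.
\]
Let $\xi_x$ be the direct sum of the $4^q$ vectors on the left, and $\eta_y$ the direct sum of those on the right. Each summand has norm at most $1$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fa:estimate}]
Classically, let $\tilde\theta$ be the mean of $\chi$ at $M$ independent uniform points. If $\theta=0$, this is exact. Otherwise $\mathbb E(\sqrt{\tilde\theta}-\sqrt\theta)^2\le\mathbb E(\tilde\theta-\theta)^2/\theta\le1/M$, and Markov's inequality shows that $M=\lceil4/\epsilon^2\rceil$ suffices.

Amplitude estimation \cite[Theorem~12]{BHMT02} uses $O(M)$ quantum queries and, with probability at least $8/\pi^2>3/4$, returns $\tilde\theta\in[0,1]$ with
\[
|\tilde\theta-\theta|\le\frac{2\pi\sqrt{\theta(1-\theta)}}M+\frac{\pi^2}{M^2}.
\]
Put $e=|\sqrt{\tilde\theta}-\sqrt\theta|$. The left side equals $e(\sqrt{\tilde\theta}+\sqrt\theta)\ge e\max\{e,\sqrt\theta\}$, which forces $e\le3\pi/M$. Take $M=\lceil3\pi/\epsilon\rceil$.
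\end{proof}

\end{document}
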